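\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}

\title{A Short Proof of Generic Structural Stability for Riemann Solutions
to $n\times n$ Systems of Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Tan and Bertozzi: for a
strictly hyperbolic, genuinely nonlinear $n\times n$ system and almost all
Riemann data, every solution made of $n$ Lax shocks and rarefactions persists
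under perturbations of the data and $C^2$ perturbations of the flux. The Lax
inequalities make the right state locally a $C^1$ function of the $n$ wave
speeds. A solution is stable when it is a regular point of this
\emph{endpoint map}, and the critical values form a null set by Sard's
theorem. The regular manifold hypothesis of the original theorem is not
needed, and we exhibit a quadratic system that violates it and is covered by
the present result.
\end{abstract}

\noindent\textbf{Key words.} Systems of conservation laws, Riemann problem,
structural stability, genericity, Sard's theorem, implicit function theorem.

\smallskip
\noindent\textbf{MSC codes.} 35L65, 35L67, 37C20.

\section{Introduction}

Lax~\cite{Lax} solved the Riemann problem for nearby states by composing $n$
wave curves and inverting the composite map. For large waves the derivative of
that map may be singular, and a solution need not survive a small change in
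the problem. This paper shows by an elementary argument that the data for
which this can happen form a null set.

We study the system
\begin{equation}\label{eq:law}
  u_t+F(u)_x=0,\qquad x\in\R,\quad t\ge0,
\end{equation}
where $U\subset\R^n$ is open and $F\in C^2(U;\R^n)$. The initial value is
$u_l\in U$ for $x<0$ and $u_r\in U$ for $x>0$. Two assumptions are in force
throughout.

\begin{assumption}[Strict hyperbolicity]\label{ass:SH}
At each $u\in U$ the matrix $DF(u)$ has real eigenvalues
$\lambda_1(u)<\dots<\lambda_n(u)$.
\end{assumption}

\begin{assumption}[Genuine nonlinearity]\label{ass:GN}
If $r$ is a right eigenvector of $DF(u)$ for $\lambda_k(u)$, then
$\nabla\lambda_k(u)\cdot r\ne0$.
\end{assumption}

\subsection{Prior work and motivation}

The theorem reproved here is due to Tan and Bertozzi, who treated $n=2$
in~\cite{TB2} and general $n$ in~\cite[Theorem~4.5]{TB}. We know of no other
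proof. Besides the two assumptions above, they impose the \emph{regular
manifold hypothesis}
\begin{equation}\label{eq:RM}
  \operatorname{rank}\bigl[\,DF(v)-sI\ \big|\ u-v\,\bigr]=n
  \quad\text{whenever } v\ne u \text{ and } F(v)-F(u)=s(v-u).
\end{equation}
They stack the wave relations into $n^2$ equations, with the last wave issued
backward from $u_r$. They show that this system has full rank when the data
are allowed to vary, and then apply a foliated parametric transversality
theorem. Their rarefaction curves are glued together from local eigencharts.

Structurally stable Riemann solutions of two conservation laws were studied
earlier by Schecter, Marchesin, and Plohr~\cite{SMP}. Perturbations of large
Riemann solutions also underlie the large-data Cauchy theory of
Schochet~\cite{Schochet}, Bressan and Colombo~\cite{BC}, and
Lewicka~\cite{Lewicka}. The general theorems in these works take a
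nondegeneracy condition on the given solution as a hypothesis.

The tools used below are classical. The composite map is Lax's, and orienting
an eigenvector by genuine nonlinearity is standard. Integrating an eigenvector
field first and reparameterizing afterward is done in~\cite{IL,TB}. The proof
that a flow is differentiable is Robbin's~\cite{Robbin}. Sard's theorem is a
familiar route to generic local uniqueness, as in Debreu~\cite{Debreu}, and it
also lies behind the transversality theorem of~\cite{TB2,TB}. We follow those
two papers in dividing the result into a stability statement and a genericity
statement.

\subsection{New contributions}

The main simplification is to solve the wave relations \emph{before} asking
about genericity. The speed of a Lax shock is not a characteristic speed of
its right state. Hence that state is locally a $C^1$ function of the left
state and the speed. The right state of a rarefaction is likewise a function
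of its left state and its final speed. Composing from left to right reduces
the Riemann problem, near any of its solutions, to
\begin{equation}\label{eq:shoot}
  E(\omega_1,\dots,\omega_n;u_l,F)=u_r,
\end{equation}
where the $\omega_k$ are the wave speeds. The datum $u_r$ is now the
\emph{value} of a $C^1$ map from an open subset of $\R^n$ to $\R^n$, so Sard's
theorem applies as it stands.

This makes the parametric transversality theorem unnecessary, together with
the rank computations that verify its hypothesis
\cite[Section~4.5 and Appendix~B.6]{TB}. The backward final wave, the block
elimination, and the exhaustion of $U$ by compact sets also disappear. So does
hypothesis~\eqref{eq:RM}, which restricts only jumps that violate the Lax
inequalities.

The second simplification concerns rarefactions. Genuine nonlinearity selects
one of the two unit eigenvectors at every state, so each family has a single
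globally defined $C^1$ vector field. One integral equation then gives $C^1$
dependence on the flux along an entire arc. This replaces the eigencharts, the
gluing, and the chartwise Gronwall estimates of
\cite[Appendices~B.2--B.5]{TB}.

\subsection{Main results}

We prove the following under Assumptions~\ref{ass:SH} and~\ref{ass:GN} alone.
\begin{enumerate}
\item[(i)] \textbf{Structural stability} (Theorem~\ref{thm:stable}). A
solution at which $\det D_\omega E\ne0$ is structurally stable.
\item[(ii)] \textbf{Genericity of transversality}
(Theorem~\ref{thm:generic}). For almost all data this determinant is nonzero
at every solution.
\item[(iii)] \textbf{Generic structural stability} (Theorem~\ref{thm:main}).
For almost every $(u_l,u_r)$, and also for every $u_l$ and almost every $u_r$,
all $n$-wave Riemann solutions are structurally stable.
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:waves} treats single waves, Section~\ref{sec:trans}
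constructs $E$, and Section~\ref{sec:main} proves the theorems. These three
sections contain the whole proof and use no result of~\cite{TB2,TB}.
Section~\ref{sec:app} gives examples, and Section~\ref{sec:end} concludes.
Appendix~\ref{app:tools} states the textbook theorems that we quote.
Appendix~\ref{app:TB}, which the main proof does not use, recovers the two
intermediate theorems of~\cite{TB} in their original form.

\section{Geometry of Wave Curves}\label{sec:waves}

Fix a compact set $K\subset U$ with nonempty interior $V$. Let $X$ be the
Banach space of $C^2$ maps $G\colon V\to\R^n$ with
$\|G\|=\sum_{j=0}^2\sup_V|D^jG|<\infty$. Restriction to $V$ is a bounded
linear map from the flux space $[C^2(K)]^n$ of~\cite{TB} into $X$. It is
therefore enough to treat perturbations in $X$.

\subsection{Characteristic fields}

\begin{lemma}[Global eigenvector fields]\label{lem:eig}
There is an open ball $\cO\subset X$ about $F$ whose members satisfy
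Assumptions~\ref{ass:SH} and~\ref{ass:GN} on $V$. For $G\in\cO$, let
$\lambda_k(u,G)$ be the $k$-th eigenvalue of $DG(u)$, and let $r_k(u,G)$ be
its unit eigenvector with $\nabla\lambda_k\cdot r_k>0$. Then $G(u)$,
$\lambda_k(u,G)$, and $r_k(u,G)$ are $C^1$ functions of
$(u,G)\in V\times\cO$.
\end{lemma}

\begin{proof}
For $j=0,1$, the map $(u,G)\mapsto D^jG(u)$ has the partial derivatives
$D^{j+1}G(u)$ and $h\mapsto D^jh(u)$. The first is jointly continuous because
convergence in $X$ implies uniform convergence of $D^{j+1}G$. The second is
continuous in operator norm because
$|D^jh(u)-D^jh(u')|\le\|h\|\,|u-u'|$ on any ball in $V$. So $G(u)$ and $DG(u)$
are $C^1$ in $(u,G)$.

The matrices $A$ with $n$ distinct real eigenvalues form an open set. On it
the ordered eigenvalues $\Lambda_k(A)$ are smooth, being simple roots of the
characteristic polynomial. Normalizing a nonzero column of
$\prod_{j\ne k}(A-\Lambda_j(A)I)$ gives, locally, a smooth unit eigenvector
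$\rho_k(A)$ for $\Lambda_k(A)$. Genuine nonlinearity of $G$ at $u$ means that
\[
  g_k:=D\Lambda_k(DG(u))\bigl[D^2G(u)\,\rho_k(DG(u))\bigr]\ne0
  \qquad\text{for all }k.
\]
Thus the two assumptions say that $(DG(u),D^2G(u))$ lies in a certain open
set. The pairs $(DF(u),D^2F(u))$ with $u\in K$ form a compact subset of it,
which gives $\cO$. Finally, $\lambda_k=\Lambda_k(DG(u))$ and
$r_k=\operatorname{sgn}(g_k)\,\rho_k(DG(u))$, and the sign is locally constant
because $g_k$ is continuous and nonzero.
\end{proof}

\subsection{Rarefaction curves}

Let $\tau\mapsto\phi_k(\tau;u,G)$ be the maximal integral curve of
$r_k(\cdot,G)$ in $V$ that starts at $u$. Since $\lambda_k$ increases strictly
along it, the curve has at most one point where $\lambda_k$ takes a given
value $\xi$. We call this point $\Gamma_k(\xi;u,G)$ when it exists.

\begin{lemma}[Dependence on the state and the flux]\label{lem:rare}
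The maps $\phi_k$ and $\Gamma_k$ have open domains in $\R\times V\times\cO$
and are $C^1$.
\end{lemma}

\begin{proof}
We use the method of~\cite{Robbin}. For $w$ in the open subset $C([0,1];V)$ of
the Banach space $C([0,1];\R^n)$, put
\[
  N(w;\tau,u,G)(\sigma)=w(\sigma)-u-\tau\int_0^\sigma r_k(w(s),G)\,ds .
\]
Then $\phi_k(\tau;u,G)$ is defined exactly when $N(\cdot\,;\tau,u,G)$ has a
zero $w$, and in that case it equals $w(1)$.

Since $Dr_k$ is continuous and $w([0,1])\times\{G\}$ is compact, we have
$Dr_k(\tilde w(s),\tilde G)\to Dr_k(w(s),G)$ uniformly in $s$ as
$(\tilde w,\tilde G)\to(w,G)$. By the mean value theorem, $N$ is therefore
$C^1$ and may be differentiated under the integral. In particular
$D_wN=I-L$, where
\[
  (Lh)(\sigma)=\tau\int_0^\sigma D_ur_k(w(s),G)\,h(s)\,ds .
\]
Iterating the integral gives $\|L^m\|\le c^m/m!$ with
$c=|\tau|\max_s|D_ur_k(w(s),G)|$, so $\sum_{m\ge0}L^m$ inverts $I-L$. By the
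implicit function theorem, a zero $w$ persists and is $C^1$ in $(\tau,u,G)$.
This proves the claim for $\phi_k$.

The left side of the equation $\lambda_k(\phi_k(\tau;u,G),G)=\xi$ is now known
to be $C^1$, and its $\tau$-derivative is $\nabla\lambda_k\cdot r_k>0$. So its
root $\tau$ also persists and is $C^1$ in $(\xi,u,G)$. Substituting the root
into $\phi_k$ proves the claim for $\Gamma_k$.
\end{proof}

The chain rule gives $\partial_\xi\Gamma_k=r_k/(\nabla\lambda_k\cdot r_k)$,
the usual equation for a centered fan in the variable $\xi=x/t$. Conversely,
the substitution $d\tau=d\xi/(\nabla\lambda_k\cdot r_k)$ turns any solution of
that equation into an integral curve of $r_k$. Thus the curves $\Gamma_k$
describe all fans in $V$, and they are the rarefaction curves of~\cite{TB}.

\subsection{The Riemann problem}

A \emph{wave pattern} declares each $k\in\{1,\dots,n\}$ to be a shock or a
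rarefaction. Given a pattern, set
\[
  W_k(v,\xi;u,G)=
  \begin{cases}
    G(v)-G(u)-\xi\,(v-u)&\text{for a shock},\\
    v-\Gamma_k(\xi;u,G)&\text{for a rarefaction},
  \end{cases}
\]
with $u,v\in V$ and $G\in\cO$. By Lemmas~\ref{lem:eig} and~\ref{lem:rare},
each $W_k$ is $C^1$ on an open set.

\begin{definition}[Riemann solution]\label{def:sol}
Let $z=(u_0,\dots,u_n,\omega)\in V^{n+1}\times\R^n$. Put $\omega_k^-=\omega_k$
for a shock and $\omega_k^-=\lambda_k(u_{k-1})$ for a rarefaction, so that
wave $k$ occupies the speeds $[\omega_k^-,\omega_k]$. We call $z$ an $n$-wave
\emph{Riemann solution on $K$}, with flux $G$ and data $(u_0,u_n)$, if
\begin{equation}\label{eq:waves}
  W_k(u_k,\omega_k;u_{k-1},G)=0,\qquad k=1,\dots,n,
\end{equation}
and the Lax and speed-ordering inequalities hold:
\begin{equation}\label{eq:adm}
\begin{aligned}
  &\lambda_{k-1}(u_{k-1})<\omega_k<\lambda_k(u_{k-1}),\quad
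   \lambda_k(u_k)<\omega_k<\lambda_{k+1}(u_k)&&\text{for each shock},\\
  &\omega_k^-<\omega_k&&\text{for each rarefaction},\\
  &\omega_k<\omega_{k+1}^-&&\text{for each }k<n.
\end{aligned}
\end{equation}
The eigenvalues are those of $DG$, with $\lambda_0=-\infty$ and
$\lambda_{n+1}=+\infty$. A \emph{Riemann solution of~\eqref{eq:law}} is one
with $G=F$, for some pattern and some $K$.
\end{definition}

\begin{remark}[The role of $K$]\label{rem:K}
The field $r_k(\cdot,F)$ is defined and $C^1$ on all of $U$. On its maximal
integral curve in $U$ through $u$, the only point with $\lambda_k=\xi$ is
$\Gamma_k(\xi;u,F)$, whenever the latter is defined. So for $G=F$ the choice
of $K$ affects the domain of $W_k$ but not its values. In particular, a Riemann
solution of~\eqref{eq:law} is a solution on every $K$ whose interior contains
its states and rarefaction arcs.
\end{remark}

\section{Transversality and the Endpoint Map}\label{sec:trans}

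We now solve~\eqref{eq:waves} with the right state $u_n$ left free.

\begin{lemma}[Endpoint map]\label{lem:E}
Let $z^*$ be a Riemann solution on $K$ with flux $F$. There are open
neighborhoods $P$ of $(\omega^*,u_0^*,F)$ and $Q$ of $(u_1^*,\dots,u_n^*)$,
and a $C^1$ map $(E_1,\dots,E_n)\colon P\to Q$, such that on $P\times Q$ all
$W_k$ are defined and~\eqref{eq:waves} is equivalent to
\[
  u_k=E_k(\omega;u_0,G),\qquad k=1,\dots,n.
\]
\end{lemma}

\begin{proof}
The $k$-th equation involves no state after $u_k$, so the derivative
of~\eqref{eq:waves} with respect to $(u_1,\dots,u_n)$ is block triangular. Its
$k$-th diagonal block is $I$ for a rarefaction and $DF(u_k^*)-\omega_k^*I$ for
a shock. The latter is invertible because
$\lambda_k(u_k^*)<\omega_k^*<\lambda_{k+1}(u_k^*)$. Apply the implicit
function theorem.
\end{proof}

\begin{definition}[Transversality]\label{def:trans}
The \emph{endpoint map} of $z^*$ is $E=E_n$. The solution $z^*$ is
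\emph{transverse} if the $n\times n$ matrix $D_\omega E(\omega^*;u_0^*,F)$ is
invertible.
\end{definition}

By Remark~\ref{rem:K}, any two choices of $K$, $P$, $Q$ give the same map
$E(\cdot\,;\cdot\,,F)$ near $(\omega^*,u_0^*)$. Transversality is thus a
property of the solution alone.

\section{Main Theorems}\label{sec:main}

\subsection{Main results}

\begin{definition}[Structural stability]\label{def:stable}
Let $z^*$ be a Riemann solution on $K$ with flux $F$ and data $(u_l,u_r)$. It
is \emph{structurally stable on $K$} if there are neighborhoods $\mathcal Y$
of $(u_l,u_r,F)$ in $V^2\times\cO$ and $\mathcal Z$ of $z^*$ with the
following property. For each $y=(\tilde u_l,\tilde u_r,G)\in\mathcal Y$, the
set $\mathcal Z$ contains exactly one Riemann solution $z(y)$ on $K$ with the
pattern of $z^*$, flux $G$, and data $(\tilde u_l,\tilde u_r)$, and the map
$y\mapsto z(y)$ is $C^1$.
\end{definition}

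This gives all that is required in~\cite[Definition~4.1]{TB}. Containment in
$V$, the wave types, the Lax inequalities, and the ordering of speeds are part
of Definition~\ref{def:sol}. Both ends of each speed interval are $C^1$ in $y$
by Lemma~\ref{lem:eig}. In~\cite{TB} a final rarefaction is labeled by
$\lambda_n(u_{n-1})$ instead of $\lambda_n(u_n)$. This makes no difference,
since both labels are $C^1$ functions of the states and the flux.

\begin{theorem}[Structural stability]\label{thm:stable}
A transverse Riemann solution of~\eqref{eq:law} is structurally stable on
every compact $K\subset U$ whose interior contains its states and rarefaction
arcs.
\end{theorem}

\begin{theorem}[Genericity of transversality]\label{thm:generic}
Let $B\subset U^2$ be the set of data of non-transverse Riemann solutions
of~\eqref{eq:law}. Then $B$ is Lebesgue null in $\R^{2n}$, and for every
$u_l\in U$ the section $\{u_r:(u_l,u_r)\in B\}$ is Lebesgue null in $\R^n$.
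\end{theorem}

The two theorems together give the main result.

\begin{theorem}[Generic structural stability]\label{thm:main}
Let $F\in C^2(U;\R^n)$ satisfy Assumptions~\ref{ass:SH} and~\ref{ass:GN}. There
is a null set $B\subset U^2$ such that each $n$-wave Riemann solution
of~\eqref{eq:law} with data outside $B$ is structurally stable on every
compact $K\subset U$ whose interior contains its states and rarefaction arcs.
Moreover, for every $u_l\in U$ we have $(u_l,u_r)\notin B$ for almost every
$u_r\in U$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:stable}}

\begin{proof}
Let $z^*$ be transverse with data $(u_l,u_r)$, and apply Lemma~\ref{lem:E} on
the given $K$. By transversality, the implicit function theorem applies to
\[
  E(\omega;\tilde u_l,G)-\tilde u_r=0,\qquad(\omega,\tilde u_l,G)\in P.
\]
It gives neighborhoods $\Omega$ of $\omega^*$ and $\mathcal Y$ of
$(u_l,u_r,F)$ such that the equation is defined on $\Omega\times\mathcal Y$
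and has exactly one root $\omega(y)\in\Omega$ for each
$y=(\tilde u_l,\tilde u_r,G)\in\mathcal Y$. This root is $C^1$ in $y$. By
Lemma~\ref{lem:E}, the system~\eqref{eq:waves} with $u_0=\tilde u_l$ and
$u_n=\tilde u_r$ then has exactly one solution $z(y)$ in
$\mathcal Z=V\times Q\times\Omega$, namely
\[
  \omega=\omega(y),\qquad u_k=E_k(\omega(y);\tilde u_l,G).
\]
It is $C^1$ in $y$. The conditions~\eqref{eq:adm} are finitely many strict
inequalities between continuous functions of $(z,G)$, and they hold at
$(z^*,F)$. So they hold for $z(y)$ after we shrink $\mathcal Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

\begin{proof}
There are $2^n$ patterns, so we may fix one. For each Riemann solution
of~\eqref{eq:law} with this pattern, choose a $K$ and apply
Lemma~\ref{lem:E}. The set
\[
  \{z:(\omega,u_0,F)\in P,\ (u_1,\dots,u_n)\in Q\}
\]
is an open neighborhood of that solution in $\R^{n^2+2n}$. This space is
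second countable, so countably many of these neighborhoods cover all the
solutions. Let $e_i(\omega,u_0)$ be the endpoint map of the $i$-th
neighborhood, evaluated at $G=F$.

Suppose that a solution with data $(u_l,u_r)$ and speeds $\omega$ lies in the
$i$-th neighborhood. By Remark~\ref{rem:K} and Lemma~\ref{lem:E}, we have
$u_r=e_i(\omega,u_l)$, and $e_i$ is the endpoint map of this solution too. If
the solution is not transverse, then $\det D_\omega e_i(\omega,u_l)=0$. In
that case $u_r$ is a critical value of $e_i(\cdot,u_l)$, and $(u_l,u_r)$ is a
critical value of
\[
  (u_0,\omega)\longmapsto\bigl(u_0,\,e_i(\omega,u_0)\bigr),
\]
whose Jacobian determinant is also $\det D_\omega e_i$. These are $C^1$ maps
from an open subset of $\R^m$ to $\R^m$, with $m=n$ and $m=2n$ respectively.
Their critical values form null sets by Sard's theorem. Taking the union over
$i$ proves both assertions.
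\end{proof}

\section{Applications}\label{sec:app}

\subsection{A system without the regular manifold property}

The following example shows that Theorem~\ref{thm:main} covers strictly more
systems than~\cite[Theorem~4.5]{TB}. On $U=\{(a,b):b>-1\}$ take
\[
  F(a,b)=\begin{pmatrix}a^2/2\\ (a+1)b+b^2/2\end{pmatrix},\qquad
  DF(a,b)=\begin{pmatrix}a&0\\ b&a+1+b\end{pmatrix}.
\]
The eigenvalues are $a<a+1+b$, with eigenvectors $(1+b,-b)$ and $(0,1)$. Their
derivatives along these eigenvectors are $1+b$ and $1$, so both assumptions
hold. The states $u=(2,0)$ and $v=(0,0)$ satisfy the Rankine--Hugoniot
condition with $s=1$, but
\[
  \bigl[\,DF(v)-sI\ \big|\ u-v\,\bigr]
  =\begin{pmatrix}-1&0&2\\0&0&0\end{pmatrix}
\]
has rank one. Hence~\eqref{eq:RM} fails.

\subsection{Physical and learned fluxes}

The applications in~\cite[Section~5]{TB} are the $p$-system, particle-laden
thin films, and fluxes learned from data. Each calls there for a check
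of~\eqref{eq:RM} along every Hugoniot locus, which is hard when the flux is
known only numerically. By Theorem~\ref{thm:main} this check can be omitted.
What remains are pointwise conditions on $DF$ and $D^2F$. By
Lemma~\ref{lem:eig}, every sufficiently $C^2$-close approximation of $F$
inherits them on $V$.

\section{Conclusion and Future Work}\label{sec:end}

Generic structural stability follows from Sard's theorem and the implicit
function theorem, both applied to~\eqref{eq:shoot}. The argument uses two
properties of an elementary wave. Its right state is locally a $C^1$ function
of its left state, the flux, and one parameter, and its admissibility is an
open condition. Neither property is automatic for sonic shocks or contact
discontinuities under perturbation of the flux, and we have not treated those
waves. It would be useful to know which composite waves have both properties,
since Section~\ref{sec:main} would then apply to them.

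\appendix

\section{Background from analysis}\label{app:tools}

Apart from the existence and uniqueness of maximal integral curves of a $C^1$
vector field on an open subset of $\R^n$, we quote two theorems.

\begin{theorem}[Implicit function theorem {\cite[Chapter~X]{Dieudonne}}]
Let $X_1,X_2,X_3$ be Banach spaces, and let $f$ be a $C^1$ map from an open set
$D\subset X_1\times X_2$ to $X_3$. Suppose that $f(a,b)=0$ and that the
partial derivative $D_1f(a,b)\colon X_1\to X_3$ is an isomorphism. Then there
are open sets $O_1\ni a$ and $O_2\ni b$ with $O_1\times O_2\subset D$ such
that the zeros of $f$ in $O_1\times O_2$ form the graph of a $C^1$ map
$O_2\to O_1$.
\end{theorem}

\begin{theorem}[Sard's theorem in equal dimensions {\cite{Sard}}]
If $D\subset\R^m$ is open and $f\colon D\to\R^m$ is $C^1$, then the set
$f(\{\det Df=0\})$ of critical values is Lebesgue null.
\end{theorem}

\section{The grand objective map}\label{app:TB}

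Theorems~4.2 and~4.3 of~\cite{TB} are phrased in terms of a \emph{grand
objective map} $\cJ$, and they also concern its inadmissible zeros. We derive
them here for completeness.

Fix $K$ and a pattern. Write $x=(u_1,\dots,u_{n-1},\omega)$ and
$y=(u_0,u_n,G)$. The rows of $\cJ(x;y)$ are the left sides
of~\eqref{eq:waves}, except that the last one is
$W_n(u_{n-1},\omega_n;u_n,G)$. For a final shock this only changes a sign. For
a final rarefaction it relabels the wave by $\omega_n=\lambda_n(u_{n-1})$. A
zero of $\cJ$ is \emph{admissible} if it satisfies~\eqref{eq:adm} once this
relabeling is undone. By Lemmas~\ref{lem:eig} and~\ref{lem:rare}, $\cJ$ is
$C^1$ on an open set.

\begin{proposition}[{\cite[Theorem~4.2]{TB}}]
Let $y_0=(u_l,u_r,F)$, and let $x_0$ be an admissible zero of
$\cJ(\cdot\,;y_0)$ at which $D_x\cJ$ is invertible. Then the corresponding
solution is structurally stable on $K$.

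Suppose also that every other zero of $\cJ(\cdot\,;y_0)$ strictly reverses an
inequality in~\eqref{eq:adm}. Let $C$ be a compact neighborhood of $x_0$ in
the domain of $\cJ(\cdot\,;y_0)$. Then for $y$ near $y_0$ the perturbed
solution is the only admissible zero of $\cJ(\cdot\,;y)$ in $C$.
\end{proposition}

\begin{proof}
The implicit function theorem gives a locally unique zero $x(y)$ of class
$C^1$. It remains admissible because the inequalities are strict. If the last
claim fails, there are $y_j\to y_0$ and admissible zeros $x_j\in C$ of
$\cJ(\cdot\,;y_j)$ with $x_j\ne x(y_j)$. A subsequence converges to a zero of
$\cJ(\cdot\,;y_0)$ that satisfies~\eqref{eq:adm} with weak inequalities. This
zero must be $x_0$, which contradicts local uniqueness.
\end{proof}

\begin{proposition}[{\cite[Theorem~4.3]{TB}}]
Assume also~\eqref{eq:RM}. For almost every $(u_l,u_r)$, the matrix $D_x\cJ$
is invertible at each zero of $\cJ(\cdot\,;u_l,u_r,F)$, admissible or not, at
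which $u_k\ne u_{k-1}$ for all $k$.
\end{proposition}

\begin{proof}
Fix $G=F$. At such a zero, the derivative of row $k$ with respect to
$(u_k,\omega_k)$ has rank $n$. For a shock this is~\eqref{eq:RM}. For a
rarefaction with $k<n$, the derivative in $u_k$ is $I$. For a final
rarefaction, choose $\tau$ with $\phi_n(\tau;u_{n-1})=u_n$. Then
\[
  \Gamma_n\bigl(\lambda_n(v);\phi_n(\tau;v)\bigr)=v
  \qquad\text{for $v$ near $u_{n-1}$},
\]
and differentiating at $v=u_{n-1}$ shows that $D\Gamma_n(\omega_n;u_n)$ is
onto.

Among the $n+1$ coordinates of $(u_k,\omega_k)$, select $n$ in which row $k$
has an invertible derivative, and call the remaining one $\theta_k$. The
derivative of $\cJ$ in all the selected coordinates is block triangular and
invertible, as in Lemma~\ref{lem:E}. So the nearby zeros
$(u_0,\dots,u_n,\omega)$ form a $C^1$ graph over $(u_0,\theta)\in\R^{2n}$,
whose tangent spaces are the kernels of the full derivative of $\cJ$. A
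nonzero vector in $\ker D_x\cJ$ is then a tangent vector whose $u_0$ and $u_n$
components vanish. Where such a vector exists, $(u_0,u_n)$ is a critical value
of $(u_0,\theta)\mapsto(u_0,u_n(u_0,\theta))$. Countably many graphs cover the
zeros in question, and Sard's theorem finishes the proof.
\end{proof}

\end{document}
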